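\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Factorizations of the regular character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
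Let $\Gamma$ be a countable discrete group. We study pairs of characters
of $\Gamma$ whose product is the regular character. We show that, if every
non-trivial normal subgroup of $\Gamma$ is ICC, then the supports of two
such characters generate normal subgroups with trivial intersection. For
groups without non-trivial abelian normal subgroups, this gives a
group-theoretic characterization of the non-factorizable regular character
property of Dudko and Jiang. It also determines which of these groups admit
two non-free p.m.p.\ actions with an essentially free product. The property
holds for all infinite simple groups, all ICC acylindrically hyperbolic
groups and all weakly branch groups. No classification of characters is
used. In the presence of an abelian normal subgroup, we give examples of
both behaviours.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

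Let $\Gamma$ be a countable discrete group. A \emph{character} of $\Gamma$
is a positive definite function $\phi\colon\Gamma\to\mathbb C$ which is
constant on conjugacy classes and satisfies $\phi(e)=1$. We do not require
it to be extremal. The pointwise product of two characters is a character,
and the regular character $\delta_e$ satisfies $\delta_e\psi=\delta_e$ for
every character $\psi$. This is the tracial form of Fell's absorption
principle. There is another evident way to write $\delta_e$ as a product:
if $M$ and $N$ are normal subgroups with $M\cap N=\{e\}$, then any
character supported in $M$ times any character supported in $N$ is regular.
We ask whether all factorizations of $\delta_e$ arise like this. A
probability-measure-preserving (p.m.p.)\ action on $(X,\mu)$ defines the
character $g\mapsto\mu(\{x\mid gx=x\})$. Thus a special case of the
question is to decide when the diagonal product of two non-free p.m.p.\
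actions can be essentially free.

The problem comes from the work of Dudko and Jiang~\cite{DJ}. They call the
regular character of $\Gamma$ \emph{non-factorizable} if $\phi\psi=\delta_e$
forces $\phi=\delta_e$ or $\psi=\delta_e$. Their motivation was the study
of invariant subfactors of the group von Neumann algebra $L(\Gamma)$;
see~\cite[Theorem~3.3]{DJ}. They observed that the property fails when two
non-trivial normal subgroups intersect trivially, and in
\cite[Section~1]{DJ} they predicted that it should be prevalent among ICC
groups once obstructions of this kind are removed.

The known examples rely on detailed information about all characters of
the group. For the finitary symmetric group, the property follows from
Thoma's classification, as observed by Jiang and Zhou~\cite{JZ}. Dudko and
Jiang established it for character rigid groups, for inductive limits of
finite alternating groups, for certain extensions of such groups, and for
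many charfinite groups, including $\mathrm{SL}_n(\Z)$ with $n\geq3$ odd.
Amrutam and Dudko~\cite{AD} noted that it holds for Thompson's group $F$.
Information of this kind is usually unavailable. For instance, the
characters of a non-abelian free group form a Poulsen simplex~\cite{OSV}.
The results on invariant subalgebras in \cite{CDS,AKP} were obtained by
other means and do not decide the question. To our knowledge, it was open
already for free groups.

Our first result solves the problem for all groups without non-trivial
abelian normal subgroups. It also shows that, for these groups, the
questions for characters, for actions and for invariant random subgroups
have the same answer.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable group with no non-trivial abelian normal
subgroup. The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The regular character of $\Gamma$ is non-factorizable.
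\item[\textup{(ii)}] If the diagonal product of two p.m.p.\ actions of
$\Gamma$ is essentially free, then one of the two actions is essentially
free.
\item[\textup{(iii)}] If two independent invariant random subgroups of
$\Gamma$ intersect trivially almost surely, then one of them is almost
surely trivial.
\item[\textup{(iv)}] For every non-trivial normal subgroup
$N\trianglelefteq\Gamma$ and every $g\in\Gamma\setminus\{e\}$, the set
$\{hgh^{-1}\mid h\in N\}$ is infinite.
\end{enumerate}
\end{thm}

Call a group \emph{normally ICC} if each of its non-trivial normal
subgroups is ICC. Condition~(iv) says that $\Gamma$ is normally ICC and
that any two non-trivial normal subgroups intersect non-trivially (see
Lemma~\ref{lem:normally-icc}). So there is exactly one obstruction besides
the one found in~\cite{DJ}, namely a normal subgroup with finite conjugacy
classes. It already occurs for the ICC group $A_5\wr\Z$; see
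Example~\ref{ex:A5}.

The main implication, (iv)$\Rightarrow$(i), follows from a statement about
arbitrary products of characters. For a character $\phi$, let $N_\phi$ be
the normal subgroup generated by $\supp\phi=\{g\mid\phi(g)\neq0\}$. Clearly
$N_{\phi\psi}\subseteq N_\phi\cap N_\psi$. The next theorem is a converse.

\begin{thm}\label{thm:supports}
Let $\Gamma$ be a countable group and let $K\trianglelefteq\Gamma$ be such
that $\Gamma/K$ is normally ICC. If $\phi$ and $\psi$ are characters of
$\Gamma$ and $\phi\psi$ vanishes outside $K$, then
$N_\phi\cap N_\psi\subseteq K$. In particular, if $\Gamma$ is normally ICC,
then $\phi\psi=\delta_e$ if and only if $N_\phi\cap N_\psi=\{e\}$.
\end{thm}

Condition~(iv) is easy to check, and it holds for many groups whose
characters are unknown.

\begin{cor}\label{cor:examples}
The following countable groups satisfy conditions \textup{(i)--(iv)} of
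Theorem~\ref{thm:main}.
\begin{enumerate}
\item[\textup{(a)}] Infinite simple groups.
\item[\textup{(b)}] Mixed identity-free groups. These include the ICC
acylindrically hyperbolic groups, and hence the non-abelian free groups.
\item[\textup{(c)}] Groups of homeomorphisms of a Hausdorff space which act
topologically transitively and micro-supportedly. These include the weakly
branch groups and the topological full groups of minimal Cantor systems.
\end{enumerate}
\end{cor}

We also obtain a converse to Fell's absorption principle for
representations of finite type, and an asymptotic version of
non-factorizability.

\begin{cor}\label{cor:fell}
Let $\Gamma$ be a countable group satisfying condition \textup{(iv)}.
\begin{enumerate}
\item[\textup{(a)}] Let $\pi$ and $\rho$ be unitary representations of
$\Gamma$ on non-zero separable Hilbert spaces which generate finite von
Neumann algebras. If $\pi\otimes\rho$ is contained in a multiple of the
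regular representation, then so is $\pi$ or $\rho$.
\item[\textup{(b)}] Let $\phi_n$ and $\psi_n$ be characters with
$\phi_n\psi_n\to\delta_e$ pointwise. Then one can choose
$\chi_n\in\{\phi_n,\psi_n\}$ so that $\chi_n\to\delta_e$ pointwise.
\end{enumerate}
\end{cor}

Our method is related to the vanishing argument of Amrutam, Dudko, Jiang and
Skalski~\cite[Theorem~3.3]{ADJS}. They show that a conditional expectation
annihilates an element by exhibiting conjugates of that element whose
pairwise correlations tend to zero. The scalar form of this argument goes
back to Dudko and Medynets~\cite{DM}; see also \cite[Lemma~2.7]{DJ}. Read
backwards, it says that a character which does not vanish at $x$ cannot
vanish at all the commutators of $x$ with the differences of a long
sequence. For invariant random subgroups, this is a familiar use of
Poincar\'e recurrence; see for example~\cite{Gl}.

We apply the scalar form to two characters at once, taking the conjugating
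elements for each of them from the support of the other. Ramsey's theorem
then gives a single commutator at which neither character vanishes
(Theorem~\ref{thm:engine}). The difficulty is to make sure that this
commutator is non-trivial. In~\cite{ADJS}, suitable conjugates are supplied
by weak mixing, or by the escape of conjugate iterates property. We have no
such hypothesis, and we need two families of conjugates whose differences
never commute. We call such a pair of families a \emph{rectangle}. We find
rectangles using the structure theory of bounded automorphisms of locally
finite graphs.

Theorem~\ref{thm:main} does not cover groups with a non-trivial abelian
normal subgroup, and we do not characterize the property for them. For a
natural class of such groups, Proposition~\ref{prop:abelian} shows that the
problem is equivalent to one about convolutions of invariant measures. The
regular character is non-factorizable for $\Q\rtimes\Q^\times$, which
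answers \cite[Question~3.5]{DJ}, and it is factorizable for $\Z\wr\Z$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the facts we need about characters,
normally ICC groups and conjugacy classes of bounded displacement. In
Section~\ref{sec:rectangles} we introduce rectangles and prove the
commutator theorem for a pair of characters. Section~\ref{sec:icc} proves
Theorem~\ref{thm:supports}. Section~\ref{sec:fc} treats normal subgroups
with finite conjugacy classes and completes the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:fell}.
Section~\ref{sec:examples} contains the proof of
Corollary~\ref{cor:examples} and the remaining examples.

\section{Preliminaries}\label{sec:prelim}

We write $[x,y]=xyx^{-1}y^{-1}$, and $G'$ denotes the commutator subgroup
of a group $G$. For $a\in\Gamma$, let $\cl(a)$ be the set of all conjugates
of $a$ and of $a^{-1}$, and let $\ncl{a}$ be the normal subgroup which it
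generates. If $N$ is a subgroup of $\Gamma$, then $C_\Gamma(N)$ is its
centralizer, and the \emph{$N$-class} of $g\in\Gamma$ is the set
$\{hgh^{-1}\mid h\in N\}$.

\subsection{Characters}
If $\phi$ is a character, then $\phi(g^{-1})=\overline{\phi(g)}$, and
$|\phi|^2$ is a non-negative character with the same support. A normalized
positive definite function on a normal subgroup of $\Gamma$ which is
invariant under conjugation by $\Gamma$ extends by zero to a character of
$\Gamma$.

The following is a version of \cite[Lemma~2.7]{DJ}. We include the short
proof.

\begin{lem}\label{lem:trick}
Let $\phi$ be a non-negative character, let $0<\epsilon\leq1$ and let
$r\geq2/\epsilon^2$. If $g_1,\ldots,g_r\in\Gamma$ satisfy
$\phi(g_i)\geq\epsilon$ for all $i$, then
$\phi(g_i^{-1}g_j)\geq\epsilon^2/2$ for some $i<j$.
\end{lem}
\begin{proof}
Let $(\pi,\xi)$ be the GNS pair of $\phi$. By the Cauchy--Schwarz
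inequality,
\[
r^2\epsilon^2
\leq\Bigl|\Bigl\langle\sum_i\pi(g_i)\xi,\xi\Bigr\rangle\Bigr|^2
\leq\Bigl\|\sum_i\pi(g_i)\xi\Bigr\|^2
=r+2\sum_{i<j}\phi(g_i^{-1}g_j).
\]
If every term of the last sum were smaller than $\epsilon^2/2$, the
right-hand side would be smaller than
$r+r^2\epsilon^2/2\leq r^2\epsilon^2$.
\end{proof}

Applying the lemma to $|\phi|^2$ gives the following.

\begin{cor}\label{cor:differences}
Let $\phi$ be a character and let $a\in\supp\phi$. Every infinite set of
conjugates of $a$ contains distinct elements $x$ and $z$ with
$x^{-1}z\in\supp\phi$.
\end{cor}

\subsection{Normally ICC groups}
A group is an \emph{FC-group} if all its conjugacy classes are finite. In
any group, the elements with finite conjugacy class form a characteristic
FC-subgroup. Hence $\Gamma$ is normally ICC if and only if it has no
non-trivial normal subgroup which is an FC-group. In a normally ICC group,
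every non-trivial normal subgroup $N$ has trivial centre, so $N'$ is again
a non-trivial normal subgroup.

\begin{lem}\label{lem:normally-icc}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Let $\Gamma$ be normally ICC and let
$N\trianglelefteq\Gamma$. Every element of $\Gamma$ with finite $N$-class
lies in $C_\Gamma(N)$.
\item[\textup{(b)}] A group satisfies condition \textup{(iv)} of
Theorem~\ref{thm:main} if and only if it is normally ICC and any two of its
non-trivial normal subgroups intersect non-trivially.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The elements with finite $N$-class form a normal subgroup $V$ of
$\Gamma$. The normal subgroup $V\cap N$ is an FC-group, so it is trivial.
Hence $[V,N]\subseteq V\cap N=\{e\}$.

(b) Condition~(iv) implies that $\Gamma$ is normally ICC. It also implies
the intersection property, since normal subgroups with trivial intersection
commute. Conversely, assume both properties, and let $N$ be a non-trivial
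normal subgroup. Since $N$ has trivial centre, the normal subgroup
$C_\Gamma(N)$ intersects $N$ trivially, and is therefore trivial. Now
apply~(a).
\end{proof}

\subsection{Conjugacy classes of bounded displacement}
We use two results on locally compact groups. The first is the main theorem
of M\"oller~\cite{Mo}, and rests on Trofimov's work on bounded
automorphisms of graphs~\cite{Tr}. The second is a special case of a
theorem of Grosser and Moskowitz~\cite[Theorem~3.20]{GM}.

\begin{thm}\label{thm:cited}
Let $G$ be a compactly generated, totally disconnected, locally compact
group. Let $B(G)$ be the subgroup of elements whose conjugacy class has
compact closure.
\begin{enumerate}
\item[\textup{(a)}] The subgroup $B(G)$ is closed.
\item[\textup{(b)}] If $B(G)=G$, then $G'$ has compact closure.
\end{enumerate}
\end{thm}

We need the following uniform consequence for permutation groups.

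\begin{lem}\label{lem:bounded}
For every $n$ there is an integer $m(n)$ with the following property. Let
$A$ be a group generated by a conjugation-invariant set $\cX=\cX^{-1}$. If
$A$ acts on a set containing a point $\omega$ with $|\cX\omega|\leq n$,
then $|A'\omega|\leq m(n)$.
\end{lem}
\begin{proof}
We first show that $A'\omega$ is finite. Consider the graph with vertex set
$A\omega$ in which $\xi$ is joined to $x\xi$ for every $x\in\cX$. It is
connected, because $\cX$ generates $A$. For $g\in A$ we have
$\cX g\xi=g\cX\xi$. Hence $A$ acts on the graph by automorphisms, and every
vertex has at most $n$ neighbours.

Let $G$ be the closure of the image of $A$ in the automorphism group of the
graph, for the topology of pointwise convergence. Since the graph is
connected and locally finite, $G$ is totally disconnected and locally
compact, and a subset $E\subseteq G$ has compact closure if and only if
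$E\omega$ is finite. Thus the image of $\cX$ has compact closure. This
closure is invariant under conjugation by $G$, and it generates $G$
together with the compact open stabilizer of $\omega$. Consequently $G$ is
compactly generated and $B(G)$ contains the dense image of $A$. By
Theorem~\ref{thm:cited}, $G'$ has compact closure. So $A'\omega$ is finite.

Suppose now that, for some $n$, there is no uniform bound. Then there are
$A_k$, $\cX_k$ and $\omega_k$ as in the statement with
$|A_k'\omega_k|\geq k$. Let $\cC_k=\{[x,z]\mid x,z\in\cX_k\}$. This set
contains $e$, is symmetric and conjugation-invariant, and generates $A_k'$.
The sets $\cC_k^r\omega_k$ increase strictly with $r$ until they exhaust
$A_k'\omega_k$. Hence $|\cC_k^r\omega_k|\geq\min\{r,k\}$.

Take the ultraproduct of these actions along a free ultrafilter. Let $\cX$
be the ultraproduct of the sets $\cX_k$, let $\omega=(\omega_k)_k$, and let
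$A$ be the subgroup generated by $\cX$. Then $\cX$ is symmetric and
conjugation-invariant, and $|\cX\omega|\leq n$. The set $\cC$ of
commutators of pairs of elements of $\cX$ satisfies $|\cC^r\omega|\geq r$
for every $r$. Thus $A'\omega$ is infinite, contrary to the first part of
the proof.
\end{proof}

\section{Rectangles}\label{sec:rectangles}

This section contains the analytic part of the argument. It applies to
every group. We use the product form of Ramsey's theorem
\cite[Section~5.1]{GRS}: given $r$ and a finite number of colours, there is
$n$ such that every colouring of
$\binom{\{1,\ldots,n\}}{2}\times\binom{\{1,\ldots,n\}}{2}$ is constant on
$\binom I2\times\binom J2$ for some $r$-element sets $I$ and $J$.

\begin{thm}\label{thm:engine}
For every $0<\epsilon\leq1$ there is an integer $n$ with the following
property. Let $\phi$ and $\psi$ be characters of a group $\Gamma$, and let
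$x_1,\ldots,x_n,y_1,\ldots,y_n\in\Gamma$ satisfy $|\phi(x_i)|\geq\epsilon$
and $|\psi(y_k)|\geq\epsilon$ for all $i$ and $k$. Then there are $i<j$ and
$k<l$ such that
\[
(\phi\psi)\bigl([x_i^{-1}x_j,\;y_k^{-1}y_l]\bigr)\neq0.
\]
\end{thm}
\begin{proof}
Replacing $\phi$, $\psi$ and $\epsilon$ by $|\phi|^2$, $|\psi|^2$ and
$\epsilon^2$, we may assume that both characters are non-negative. Let
$\eta=\epsilon^2/2$ and fix an integer $r\geq2/\eta^2$. For $i<j$ and
$k<l$, write
\[
x_{ij}=x_i^{-1}x_j,\qquad y_{kl}=y_k^{-1}y_l,\qquad
c_{ijkl}=[x_{ij},y_{kl}].
\]
Colour the pair $(\{i,j\},\{k,l\})$ by the truth values of the three
statements
\begin{equation}\label{eq:colours}
\phi(x_{ij})\geq\eta,\qquad\psi(y_{kl})\geq\eta,\qquad
\phi(c_{ijkl})\neq0.
\end{equation}
If $n$ is large enough in terms of $r$, there are $r$-element sets $I$ and
$J$ such that the colour is constant for $i,j\in I$ and $k,l\in J$. From
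now on all indices are taken in these sets.

Apply Lemma~\ref{lem:trick} to $\phi$ and $(x_i)_{i\in I}$, and to $\psi$
and $(y_k)_{k\in J}$. It shows that each of the first two statements in
\eqref{eq:colours} holds for some choice of indices, and hence for all.

Next, fix $i<j$ and let $g_k=y_kx_{ij}^{-1}y_k^{-1}$ for $k\in J$. Then
$\phi(g_k)=\phi(x_{ij})\geq\eta$, and
\[
g_k^{-1}g_l=y_k\,c_{ijkl}\,y_k^{-1}\qquad(k<l).
\]
By Lemma~\ref{lem:trick}, $\phi(c_{ijkl})\neq0$ for some $k<l$. So the
third statement in \eqref{eq:colours} also holds for all choices of
indices.

Finally, fix $k<l$ and let $h_i=x_iy_{kl}^{-1}x_i^{-1}$ for $i\in I$. Then
$\psi(h_i)\geq\eta$, and
\[
h_i^{-1}h_j=x_i\,c_{ijkl}^{-1}\,x_i^{-1}\qquad(i<j).
\]
A last application of Lemma~\ref{lem:trick} gives $i<j$ with
$\psi(c_{ijkl})\neq0$. Neither character vanishes at this commutator.
\end{proof}

The theorem is useful when all the commutators in it are non-trivial. This
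leads to the following definition.

\begin{definition}\label{def:rectangle}
Let $a,b\in\Gamma$. An \emph{$n$-rectangle} for $(a,b)$ consists of
elements $x_1,\ldots,x_n\in\cl(a)$ and $y_1,\ldots,y_n\in\cl(b)$ such that
\[
[x_i^{-1}x_j,\;y_k^{-1}y_l]\neq e\qquad\text{whenever }i\neq j
\text{ and }k\neq l.
\]
The pair $(a,b)$ is \emph{thin} if, for some $n$, it has no $n$-rectangle.
\end{definition}

\begin{cor}\label{cor:thin}
Let $K\trianglelefteq\Gamma$, and let $\phi$ and $\psi$ be characters of
$\Gamma$ such that $\phi\psi$ vanishes outside $K$. If $a\in\supp\phi$ and
$b\in\supp\psi$, then the pair $(aK,bK)$ is thin in $\Gamma/K$.
\end{cor}
\begin{proof}
Let $n$ be given by Theorem~\ref{thm:engine} for
$\epsilon=\min\{|\phi(a)|,|\psi(b)|\}$. An $n$-rectangle for $(aK,bK)$
lifts to elements $x_i\in\cl(a)$ and $y_k\in\cl(b)$ such that none of the
commutators in Theorem~\ref{thm:engine} lies in $K$. Since $|\phi|$ is
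constant on $\cl(a)$ and $|\psi|$ is constant on $\cl(b)$, this contradicts
that theorem.
\end{proof}

\begin{remark}
Rectangles cannot in general be found by taking conjugates far apart from
each other. In the finitary symmetric group, transpositions with disjoint
supports commute. To get a rectangle there, take $2n$ distinct
transpositions which all move the same point. The differences
$x_i^{-1}x_j$ and $y_k^{-1}y_l$ are then $3$-cycles whose supports meet in
that point only, so they do not commute.
\end{remark}

\section{The normally ICC case}\label{sec:icc}

In this section we prove Theorem~\ref{thm:supports}. We first show that a
thin pair forces a normal subgroup to embed in a product of finite groups
of bounded order. We then construct rectangles inside such a subgroup.

Call a group \emph{$m$-residual} if its normal subgroups of index at most
$m$ have trivial intersection.

\begin{proposition}\label{prop:thin}
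Let $\Gamma$ be normally ICC, and let $(a,b)$ be a thin pair with
$b\in\ncl{a}$. Then $\ncl{b}'$ is $m$-residual for some $m$.
\end{proposition}
\begin{proof}
Write $\cX=\cl(a)$, $\cY=\cl(b)$, $A=\ncl{a}$ and $B=\ncl{b}$, so that
$B\subseteq A$. Choose $n$ such that $(a,b)$ has no $n$-rectangle. For an
ultrafilter $p$ on $\cX$, define
\[
W_p=\{g\in\Gamma\mid\text{the map }x\mapsto xgx^{-1}
\text{ is constant on some member of }p\}.
\]
This is a subgroup of $\Gamma$.

We claim that $\cY$ meets fewer than $n$ left cosets of $W_p$. Otherwise
there are $y_1,\ldots,y_n\in\cY$ such that the finite set
$F=\{y_k^{-1}y_l\mid k\neq l\}$ is disjoint from $W_p$. For $g\in F$ and
$z\in\cX$, the set $\{x\in\cX\mid xgx^{-1}=zgz^{-1}\}$ does not belong to
$p$. Hence finitely many such sets cannot cover $\cX$. We can therefore
choose $x_1,\ldots,x_n\in\cX$ one after another so that
\[
x_jgx_j^{-1}\neq x_igx_i^{-1}\qquad\text{for all }g\in F
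\text{ and all }i<j.
\]
This says that $x_i^{-1}x_j$ commutes with no element of $F$ when
$i\neq j$. We have obtained an $n$-rectangle, and the claim follows.

Apply Lemma~\ref{lem:bounded} to the group $B$, the generating set $\cY$
and the point $W_p\in\Gamma/W_p$. The $B'$-orbit of this point has at most
$m(n)$ elements. Let $m=m(n)!$, which does not depend on $p$. The kernel of
the action of $B'$ on the orbit is a normal subgroup of $B'$ which has
index at most $m$ and is contained in $W_p$.

It remains to show that an element $g\in B'$ which belongs to every $W_p$
is trivial. The set $\{xgx^{-1}\mid x\in\cX\}$ is finite. Indeed, otherwise
the map $x\mapsto xgx^{-1}$ would be injective on an infinite subset of
$\cX$, and we would have $g\notin W_p$ for any free ultrafilter $p$
containing that subset. Now apply Lemma~\ref{lem:bounded} to the group $A$,
the generating set $\cX$ and the point $g$, for the conjugation action on
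$\Gamma$. It shows that the $A'$-class of $g$ is finite. But
$g\in B'\subseteq A'$, and $A'$ is either trivial or ICC. Hence $g=e$.
\end{proof}

Call a group \emph{residually simple} if its homomorphisms onto finite
non-abelian simple groups separate its points.

\begin{lem}\label{lem:residually-simple}
Let $\Gamma$ be normally ICC, and let $N$ be a non-trivial normal subgroup
which is $m$-residual for some $m$. Then $N$ contains a non-trivial
residually simple subgroup which is normal in $\Gamma$.
\end{lem}
\begin{proof}
Let $m$ be the least integer such that $N$ contains a non-trivial
$m$-residual subgroup $D_0$ which is normal in $\Gamma$. Then $m\geq2$. Let
$D_1$ be the intersection of the kernels of all homomorphisms from $D_0$
onto finite simple groups, abelian or not. It is characteristic in $D_0$,
and hence normal in $\Gamma$.

Let $L$ be a proper normal subgroup of $D_0$ of index at most $m$. The
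image of $D_1$ in $D_0/L$ lies in a maximal normal subgroup, so its order
is less than $m$. These subgroups $L$ intersect trivially. Thus $D_1$ is
$(m-1)$-residual, and $D_1=\{e\}$ by the choice of $m$.

The commutator subgroup $D_0'$ is non-trivial and normal in $\Gamma$. It
maps onto every non-abelian simple quotient of $D_0$, and it maps trivially
to every abelian one. Since $D_1$ is trivial, $D_0'$ is residually simple.
\end{proof}

\begin{lem}\label{lem:make-rectangle}
Let $D$ be a residually simple ICC subgroup of a group $\Gamma$. If
$a,b\in D$ do not commute, then the pair $(a,b)$ is not thin.
\end{lem}
\begin{proof}
Let $c=[a,b]$. Let $\cK$ be the set of normal subgroups $L$ of $D$ such
that $D/L$ is a finite non-abelian simple group and $c\notin L$. We first
check that $\cK$ is infinite. If $d$ belongs to every $L\in\cK$, then
$[c,d]$ has trivial image in every finite non-abelian simple quotient of
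$D$, so $d$ commutes with $c$. If $\cK$ were finite, the centralizer of $c$
would therefore have finite index in $D$. This is impossible, as $c\neq e$
and $D$ is ICC.

Fix $L\in\cK$. The images $\bar a$ and $\bar b$ of $a$ and $b$ in $D/L$ are
non-trivial. The elements $x^{-1}z$, where $x$ and $z$ are conjugates of
$\bar a$, generate a non-trivial normal subgroup of $D/L$, and so they
generate $D/L$. The same holds for $\bar b$. Since $D/L$ is non-abelian,
there are conjugates $x,z$ of $\bar a$ and conjugates $y,w$ of $\bar b$
such that
\begin{equation}\label{eq:local}
[x^{-1}z,\;y^{-1}w]\neq e.
\end{equation}

Now fix $n$. To the quadruples $(i,j,k,l)\in\{1,\ldots,n\}^4$ with
$i\neq j$ and $k\neq l$, assign pairwise distinct subgroups
$L_{ijkl}\in\cK$. A group maps onto the product of any finitely many of its
non-abelian simple quotients with distinct kernels. Hence we can choose
$s_1,\ldots,s_n,t_1,\ldots,t_n\in D$ with arbitrarily prescribed images in
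all the groups $D/L_{ijkl}$. Choose them so that, in $D/L_{ijkl}$, the
images of
\[
s_ias_i^{-1},\qquad s_jas_j^{-1},\qquad t_kbt_k^{-1},\qquad t_lbt_l^{-1}
\]
are elements $x,z,y,w$ satisfying \eqref{eq:local}. Then $x_i=s_ias_i^{-1}$
and $y_k=t_kbt_k^{-1}$ form an $n$-rectangle for $(a,b)$.
\end{proof}

The next statement combines the three preceding results. Its hypotheses are
the two properties of supports which we have established.

\begin{thm}\label{thm:group}
Let $\Gamma$ be normally ICC, and let $S,T\subseteq\Gamma$ be
conjugation-invariant sets such that
\begin{enumerate}
\item[\textup{(a)}] every infinite set of conjugates of an element of $S$
contains distinct elements $x,z$ with $x^{-1}z\in S$, and the same holds
for $T$;
\item[\textup{(b)}] every pair $(a,b)\in S\times T$ is thin.
\end{enumerate}
Then $\langle S\rangle\cap\langle T\rangle=\{e\}$.
\end{thm}
\begin{proof}
Let $N$ be a non-trivial normal subgroup of $\Gamma$ contained in
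$\langle S\rangle\cap\langle T\rangle$. We claim that there are
\begin{equation}\label{eq:pair}
a\in S\cap N\quad\text{and}\quad b\in T\cap\ncl{a}\quad\text{with}\quad
[a,b]\neq e.
\end{equation}
Since $N\subseteq\langle S\rangle$ and $N$ is not abelian, some element of
$S$ does not centralize $N$. Its $N$-class is infinite, by
Lemma~\ref{lem:normally-icc}(a). If $x$ and $z$ lie in this class, then
$x^{-1}z\in N$. So hypothesis~(a) gives a non-trivial element
$a\in S\cap N$. The same argument, applied to $T$ and the normal subgroup
$\ncl{a}$, gives a non-trivial element $b\in T\cap\ncl{a}$. As $\ncl{a}$
has trivial centre, $b$ fails to commute with some conjugate of $a$.
Replacing $a$ by this conjugate proves the claim.

Suppose that $\langle S\rangle\cap\langle T\rangle$ is non-trivial, and
choose $a$ and $b$ as in \eqref{eq:pair} for this subgroup. By
hypothesis~(b) and Proposition~\ref{prop:thin}, the non-trivial normal
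subgroup $\ncl{b}'$ is $m$-residual for some $m$. By
Lemma~\ref{lem:residually-simple}, it contains a non-trivial residually
simple subgroup $D$ which is normal in $\Gamma$, and hence ICC.

We have $D\subseteq\langle S\rangle\cap\langle T\rangle$, so the claim
applies with $N=D$. It gives non-commuting elements $a_1\in S\cap D$ and
$b_1\in T\cap D$. By Lemma~\ref{lem:make-rectangle}, the pair $(a_1,b_1)$
is not thin. This contradicts hypothesis~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supports}]
Let $S$ and $T$ be the images of $\supp\phi$ and $\supp\psi$ in $\Gamma/K$.
An infinite set of conjugates of $aK$ lifts to a set of conjugates of $a$
with pairwise distinct images. Thus Corollary~\ref{cor:differences} gives
hypothesis~(a) of Theorem~\ref{thm:group} for the group $\Gamma/K$.
Hypothesis~(b) is Corollary~\ref{cor:thin}. It follows that the images of
$N_\phi$ and $N_\psi$ in $\Gamma/K$ intersect trivially, so
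$N_\phi\cap N_\psi\subseteq K$. Taking $K=\{e\}$ gives one direction of the
last assertion, and the other direction is immediate.
\end{proof}

\begin{remark}
Theorem~\ref{thm:supports} gives information for every countable group.
Start with $N_{\phi\psi}$, and factor out non-trivial normal FC-subgroups
transfinitely until none is left. This produces a subgroup $K$ as in the
theorem. Hence $(N_\phi\cap N_\psi)/N_{\phi\psi}$ always has an ascending
series whose factors are FC-groups.
\end{remark}

\section{Normal FC-subgroups}\label{sec:fc}

We now show that the hypothesis on normal subgroups cannot be dropped.
Recall that an \emph{invariant random subgroup} of $\Gamma$ is a random
subgroup whose distribution is invariant under conjugation.

\begin{proposition}\label{prop:sylow}
Let $\Gamma$ be a countable group which is not normally ICC and has no
non-trivial abelian normal subgroup. Then there are independent invariant
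random subgroups $H_1$ and $H_2$ such that, almost surely, both are
non-trivial and $H_1\cap H_2=\{e\}$.
\end{proposition}
\begin{proof}
Let $N$ be a non-trivial normal FC-subgroup. Its centre is abelian and
normal in $\Gamma$, so it is trivial. An FC-group is periodic modulo its
centre, and a periodic FC-group is the union of its finite normal
subgroups; see \cite[Section~14.5]{Rob}. Thus $N$ has a finite minimal
normal subgroup $M$.

The conjugates of $M$ in $\Gamma$ are minimal normal subgroups of $N$, so
any two distinct ones commute. Let $D\trianglelefteq\Gamma$ be the subgroup
which they generate. If $M$ were abelian, then $D$ would be abelian. Hence
$M$ is a direct power of a finite non-abelian simple group $\Sigma$, and
$D=\bigoplus_{i\in I}\Sigma_i$ is a restricted direct product of copies of
$\Sigma$. The factors $\Sigma_i$ are the minimal normal subgroups of $D$,
so conjugation by $\Gamma$ permutes them.

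Choose distinct primes $p$ and $q$ dividing $|\Sigma|$. In each $\Sigma_i$,
choose a Sylow $p$-subgroup $P_i$ and a Sylow $q$-subgroup $Q_i$ uniformly
at random, making all choices independently. Then $H_1=\bigoplus_iP_i$ and
$H_2=\bigoplus_iQ_i$ are independent invariant random subgroups of
$\Gamma$. The first is a non-trivial $p$-group and the second is a
non-trivial $q$-group, so they intersect trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iv)$\Rightarrow$(i). By Lemma~\ref{lem:normally-icc}(b), $\Gamma$ is
normally ICC. If $\phi\psi=\delta_e$, then $N_\phi\cap N_\psi=\{e\}$ by
Theorem~\ref{thm:supports}. By the same lemma, one of these two normal
subgroups is trivial. The corresponding character is $\delta_e$.

(i)$\Rightarrow$(ii). The fixed-point character of a diagonal product is
the product of the two fixed-point characters, and an action is essentially
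free exactly when its fixed-point character is $\delta_e$.

(ii)$\Rightarrow$(iii). Every invariant random subgroup is distributed as
the stabilizer of a random point for some p.m.p.\ action~\cite{AGV}.
Realize the two subgroups in this way. The stabilizer of a point for the
product action is the intersection of the two stabilizers, so the product
action is essentially free. By~(ii), one of the two subgroups is almost
surely trivial.

(iii)$\Rightarrow$(iv). Normal subgroups are invariant random subgroups, so
any two non-trivial ones intersect non-trivially. By
Proposition~\ref{prop:sylow}, $\Gamma$ is normally ICC. Now apply
Lemma~\ref{lem:normally-icc}(b).
\end{proof}

Condition~(iv) itself excludes non-trivial abelian normal subgroups. It
therefore implies (i)--(iii) for every countable group.

\begin{proof}[Proof of Corollary~\ref{cor:fell}]
(a) Choose faithful normal tracial states $\tau_1$ on $\pi(\Gamma)''$ and
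$\tau_2$ on $\rho(\Gamma)''$. Let $\phi=\tau_1\circ\pi$ and
$\psi=\tau_2\circ\rho$. By assumption, $\pi\otimes\rho$ extends to a normal
unital $*$-homomorphism from $L(\Gamma)$ to
$\pi(\Gamma)''\bar\otimes\rho(\Gamma)''$. Its composition with
$\tau_1\otimes\tau_2$ is a normal tracial state on $L(\Gamma)$. Since
$\Gamma$ is ICC, this is the canonical trace, so $\phi\psi=\delta_e$. By
Theorem~\ref{thm:main}, we may assume that $\phi=\delta_e$. As $\tau_1$ is
faithful and normal, $\pi$ is then quasi-equivalent to the regular
representation.

(b) The characters form a compact metrizable space under pointwise
convergence. Fix a compatible metric, and let $\chi_n$ be whichever of
$\phi_n$ and $\psi_n$ is closer to $\delta_e$. If $\chi_n$ did not converge
to $\delta_e$, a subsequence of $(\phi_n,\psi_n)$ would converge to a pair
of non-regular characters with product $\delta_e$. This contradicts
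Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The finiteness assumption in Corollary~\ref{cor:fell}(a) is needed. In the
free group on $a$ and $b$, every conjugate of $\langle a\rangle$ intersects
$\langle b\rangle$ trivially. The tensor product of the two quasi-regular
representations is therefore a multiple of the regular representation,
although neither factor is contained in such a multiple.
\end{remark}

\subsection{Abelian normal subgroups}
When $\Gamma$ has an abelian normal subgroup $V$, the problem involves the
invariant measures of the dual action on the compact group $\widehat V$.

\begin{proposition}\label{prop:abelian}
Let $V$ be an abelian normal subgroup of a countable group $\Gamma$, and
suppose that every element of $\Gamma\setminus V$ has infinite $V$-class.
Then the regular character of $\Gamma$ is factorizable if and only if the
Haar measure of $\widehat V$ is the convolution of two $\Gamma$-invariant
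probability measures, both different from the Haar measure.
\end{proposition}
\begin{proof}
By Bochner's theorem, the Fourier transform identifies the
$\Gamma$-invariant probability measures on $\widehat V$ with the normalized
$\Gamma$-invariant positive definite functions on $V$. It takes
convolutions to products and the Haar measure to $\delta_e$. Extending
these functions by zero proves the ``if'' part.

For the converse, it suffices to show that a character $\phi\neq\delta_e$
has a non-regular restriction to $V$. Choose $a\in\supp\phi$ with
$a\neq e$. If $a\in V$, we are done. Otherwise
Corollary~\ref{cor:differences}, applied to the $V$-class of $a$, gives a
non-trivial element of $V\cap\supp\phi$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Groups with non-factorizable regular character}
A group $\Gamma$ is \emph{mixed identity-free} if no non-trivial element
$w(t)$ of the free product $\Gamma*\langle t\rangle$ becomes trivial under
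every substitution of an element of $\Gamma$ for $t$. If $\Gamma$ is a
group of homeomorphisms of a space and $U$ is an open set, let $\Gamma_U$
be the subgroup of elements which fix the complement of $U$ pointwise. The
action is \emph{micro-supported} if $\Gamma_U\neq\{e\}$ for every non-empty
open set $U$.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case we verify condition~(iv). Fix $g\neq e$, a non-trivial normal
subgroup $N$, and an element $h\in N\setminus\{e\}$.

(a) Here $N=\Gamma$, and an infinite simple group is ICC.

(b) Suppose that the $N$-class of $g$ is finite. Then there is $r\geq1$
such that the $r$-th power of every element of $N$ commutes with $g$.
Consequently
\[
w(t)=\bigl[g,\;(tht^{-1}\cdot t^2ht^{-2})^r\bigr]
\]
is trivial under every substitution. The reduced form of
$(tht^{-1}\cdot t^2ht^{-2})^r$ begins and ends with a non-zero power of
$t$. So $w(t)$ is non-trivial in $\Gamma*\langle t\rangle$, a
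contradiction. Acylindrically hyperbolic groups without non-trivial finite
normal subgroups are mixed identity-free by a theorem of Hull and
Osin~\cite{HO}.

(c) We use the standard double commutator argument. By topological
transitivity, after conjugating $h$ we can find a non-empty open set $U$
with $gU\cap U=hU\cap U=\varnothing$. For $u,v\in\Gamma_U$ we have
$[u,v]=[[u,h],v]\in N$, so $\Gamma_U'\subseteq N$. An element of $\Gamma_U$
which commutes with $g$ lies in $\Gamma_U\cap\Gamma_{gU}=\{e\}$. Hence
distinct elements of $\Gamma_U'$ give distinct conjugates of $g$, and it
suffices to show that $\Gamma_U'$ is infinite.

The space has no isolated points, so $U$ contains infinitely many pairwise
disjoint non-empty open sets $U_i$. Each $\Gamma_{U_i}$ is non-abelian.
Indeed, a non-trivial $u\in\Gamma_{U_i}$ moves some non-empty open set
$W\subseteq U_i$ off itself, and then commutes with no non-trivial element
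of $\Gamma_W$. Thus $\Gamma_U'$ contains the infinite direct sum of the
non-trivial groups $\Gamma_{U_i}'$.

A weakly branch group acts minimally and micro-supportedly on the boundary
of its tree. The same holds for the action of the topological full group of
a minimal Cantor system on the Cantor set.
\end{proof}

The next example shows that, for groups with an abelian normal subgroup,
condition~(iv) is not necessary.

\begin{example}
Let $\Gamma=\Q\rtimes\Q^\times$ and $V=\Q$. Every element outside $V$ has
infinite $V$-class, and $V\setminus\{0\}$ is a single conjugacy class of
$\Gamma$. An invariant positive definite function on $V$ is therefore
constant on $V\setminus\{0\}$, and a product of two non-regular ones is
non-regular. By Proposition~\ref{prop:abelian}, the regular character of
$\Gamma$ is non-factorizable.

This group is solvable and ICC. By \cite[Example~3.5]{AJ}, $L(\Gamma)$ has
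an invariant von Neumann subalgebra which does not come from a normal
subgroup, namely the fixed-point algebra of $v\mapsto-v$ in $L(V)$. So an
amenable ICC group can have non-factorizable regular character without
having invariant subalgebra rigidity. This answers
\cite[Question~3.5]{DJ}.
\end{example}

\subsection{Groups with factorizable regular character}
In the last two examples, the group is ICC and any two non-trivial normal
subgroups intersect non-trivially. The obstruction of~\cite{DJ} is thus
absent.

\begin{example}\label{ex:A5}
Let $\Gamma=A_5\wr\Z$. The base group $\bigoplus_{\Z}A_5$ is a minimal
normal subgroup with trivial centralizer, so it is contained in every
non-trivial normal subgroup. In particular, $\Gamma$ has no non-trivial
abelian normal subgroup. The base group is an FC-group, so condition~(iv)
fails. By Theorem~\ref{thm:main}, $\Gamma$ has two non-free p.m.p.\ actions
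whose product is essentially free.
\end{example}

\begin{example}
Let $\Gamma=\Z\wr\Z$, with base group $V=\Z[t,t^{-1}]$. Every non-trivial
normal subgroup meets $V$ in a non-zero ideal, and any two non-zero ideals
of this domain intersect non-trivially. The probability measures on
$\mathbb R/\Z$ with densities $1+\cos2\pi\theta$ and $1+\cos4\pi\theta$
convolve to Lebesgue measure. Their infinite products are therefore
shift-invariant measures on $\widehat V=(\mathbb R/\Z)^{\Z}$ which differ
from the Haar measure and convolve to it. By
Proposition~\ref{prop:abelian}, the regular character of $\Gamma$ is
factorizable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGV}
M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag,
\emph{Kesten's theorem for invariant random subgroups},
Duke Math. J. \textbf{163} (2014), 465--488.

\bibitem{AD}
T.~Amrutam and A.~Dudko,
\emph{Relative invariant subalgebra rigidity for Thompson's group $F$},
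arXiv:2606.01268.

\bibitem{ADJS}
T.~Amrutam, A.~Dudko, Y.~Jiang and A.~Skalski,
\emph{Invariant von Neumann subalgebras of crossed products and tensor
products}, arXiv:2610.19023.

\bibitem{AJ}
T.~Amrutam and Y.~Jiang,
\emph{On invariant von Neumann subalgebras rigidity property},
J. Funct. Anal. \textbf{284} (2023), 109804.

\bibitem{AKP}
T.~Amrutam, M.~Klisse and M.~Pagliero,
\emph{Inner $\mathrm C^*$-selfless groups}, arXiv:2610.40198.

\bibitem{CDS}
I.~Chifan, S.~Das and B.~Sun,
\emph{Invariant subalgebras of von Neumann algebras arising from negatively
curved groups}, J. Funct. Anal. \textbf{285} (2023), 110098.

\bibitem{DJ}
A.~Dudko and Y.~Jiang,
\emph{A character approach to the ISR property}, arXiv:2410.14517.

\bibitem{DM}
A.~Dudko and K.~Medynets,
\emph{Finite factor representations of Higman--Thompson groups},
Groups Geom. Dyn. \textbf{8} (2014), 375--389.

\bibitem{Gl}
Y.~Glasner,
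\emph{Invariant random subgroups of linear groups},
Israel J. Math. \textbf{219} (2017), 215--270.

\bibitem{GRS}
R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer,
\emph{Ramsey theory}, second edition, Wiley, 1990.

\bibitem{GM}
S.~Grosser and M.~Moskowitz,
\emph{Compactness conditions in topological groups},
J. Reine Angew. Math. \textbf{246} (1971), 1--40.

\bibitem{HO}
M.~Hull and D.~Osin,
\emph{Transitivity degrees of countable groups and acylindrical
hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem{JZ}
Y.~Jiang and X.~Zhou,
\emph{An example of an infinite amenable group with the ISR property},
Math. Z. \textbf{307} (2024), Paper No.~23.

\bibitem{Mo}
R.~G.~M\"oller,
\emph{$FC^-$-elements in totally disconnected groups and automorphisms of
infinite graphs}, Math. Scand. \textbf{92} (2003), 261--268.

\bibitem{OSV}
J.~Orovitz, R.~Slutsky and I.~Vigdorovich,
\emph{The space of traces of the free group and free products of matrix
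algebras}, Adv. Math. \textbf{461} (2025).

\bibitem{Rob}
D.~J.~S.~Robinson,
\emph{A course in the theory of groups}, second edition, Springer, 1996.

\bibitem{Tr}
V.~I.~Trofimov,
\emph{Automorphisms of graphs and a characterization of lattices},
Math. USSR-Izv. \textbf{22} (1984), 379--391.

\end{thebibliography}
\end{document}
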